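\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\hg}{\hat\gamma}
\begin{document}
\title{Energy conservation for dynamical black holes in the high-frequency limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first law of black-hole dynamics attributes the growth of a trapping horizon to matter and to an effective energy tensor $\Theta$ for gravitational radiation. The interpretation of $\Theta$ has rested largely on analogy, and one of its two terms in the law has been ascribed to longitudinal radiation. Here the law is carried through the high-frequency limit of the Einstein equation, with no symmetry, gauge condition or closeness to equilibrium. Non-degenerate marginal surfaces of the limit are shown to be limits of marginal surfaces, although the waves change the expansion at order one. If the radiation is incoherent on the horizon, the horizons converge and the law converges term by term, the waves contributing to $\Theta$ exactly the Isaacson tensor. Their contribution to the longitudinal term is thereby identified as the energy of transverse waves at oblique incidence. Momentum components are added to $\Theta$, giving an exactly null energy current which also has the Isaacson limit. Examples show that incoherence cannot be dropped, and that the outgoing component of $\Theta$ on a horizon is generally not a measure of radiation.
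\end{abstract}
\maketitle

\section{Introduction}

Black holes grow by absorbing matter and gravitational waves. The classical laws of black-hole mechanics \cite{BCH} give no local account of this process, but one became possible with trapping horizons, which are hypersurfaces foliated by marginal surfaces \cite{H94}. Ashtekar \& Krishnan \cite{AK} found an exact balance law for spatial horizons, and Hayward \cite{H04} recast it as a first law for general trapping horizons. In his form, the mass increases by the flux of $T+\Theta$, where $T$ is the energy tensor of the matter and $\Theta$ is quadratic in the extrinsic curvature of the marginal surfaces. Recent work has extended the thermodynamics, both perturbatively \cite{HWZ} and far from equilibrium \cite{APS}, the latter using the same gravitational flux.

The law is an identity, and does not by itself show that $\Theta$ is the energy of gravitational waves. One of its terms is a squared shear, resembling the Bondi flux. The other is the square of a 1-form $\zeta$, with no counterpart at infinity. Hayward interpreted it as longitudinal radiation, absent from linearized theory \cite{H04,H05}. Ashtekar, Paraizo \& Shu \cite{APS} explain its presence by counting degrees of freedom on a spatial hypersurface; see also \cite{AK25}.

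There is one regime in which gravitational waves have an unambiguous local energy tensor. In the high-frequency limit they curve the background through the Isaacson tensor $t$ \cite{Isa,CB,Bur,GW}, and this limit now has a rigorous theory \cite{LR,HL,Tou}. Comparisons with $t$ have been made by Poisson for the flux across a perturbed stationary event horizon \cite{Poi}, and by Hayward in plane symmetry \cite{H08}. Neither involves $\zeta$. The general comparison is harder, because the waves change the null expansion at order one. It is then unclear whether the horizon survives. If it does, it is corrugated, and the corrugations contribute to $\Theta$ as much as the waves themselves.

This article makes the general comparison. Let metrics $g_\epsilon$, containing waves of wavelength $\epsilon$, converge to a metric $g$ with a non-degenerate trapping horizon. It is first shown that the marginal surfaces persist (\S IV). Under an incoherence condition (\S V), the response of their extrinsic curvature to the waves is then computed (\S VI). It follows that they form smooth horizons, on which
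\begin{equation}
\Theta^\epsilon(l,\cdot)\wto\Theta(l,\cdot)+t(l,\cdot),\label{main}
\end{equation}
where $l$ is the marginal null normal and the arrow denotes weak convergence (\S VII). Thus each term of the first law converges separately, and the part of $\Theta$ due to the waves is a component of one space-time tensor, whichever horizon is used. Examples show that the hypotheses can be met and that incoherence is needed (\S VIII). The first law and the high-frequency limit are reviewed in \S II and \S III, and \S IX concludes. The signature is $({-}{+}{+}{+})$ and Newton's constant is unity.

\section{Trapping horizons and the first law}

Consider a spatial sphere with metric $h$, covariant derivative $D$, Gaussian curvature $K$ and area $4\pi R^2$. Let $l,n$ be future null normals with $g(l,n)=-1$, and $e_A$ a tangent basis. For $m=l$ or $n$, put
\begin{equation}
B^m_{AB}=g(\nabla_Am,e_B),\qquad\theta_m=\tr B^m,\qquad\sigma_m=B^m-\tfrac12\theta_mh,\qquad s_A=-g(n,\nabla_Al).
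\end{equation}
The shears of \cite{H04} are twice these. A boost $(l,n)\mapsto(e^wl,e^{-w}n)$ sends $s$ to $s+Dw$. The surface is marginal if $\theta_l=0$. The variation of $\theta_l$ along a normal vector $\alpha l-\beta n$ is then $L\beta-\alpha W$ \cite{AMS,BF}, where
\begin{equation}
L=-\Delta+2s\cdot D+\dv s-|s|^2+K-G_{ln},\qquad W=|\sigma_l|^2+G_{ll},\label{L}
\end{equation}
and $G=8\pi T$ is the Einstein tensor.

A trapping horizon has marginal leaves $S_x$, generated by a normal vector $\xi=\alpha l-\beta n$, so that
\begin{equation}
L\beta=\alpha W.\label{tube}
\end{equation}
On a leaf where $\beta$ has no zeros, as on any spatial or temporal horizon, define
\begin{equation}
\zeta=s-D\ln|\beta|,\qquad\Theta_{ll}=\frac{|\sigma_l|^2}{8\pi},\qquad\Theta_{ln}=\frac{|\zeta|^2}{8\pi},\qquad\Theta_{nn}=\frac{|\sigma_n|^2}{8\pi}.
\end{equation}
Dividing (\ref{tube}) by $\beta$ gives $K+\dv\zeta=|\zeta|^2+G_{ln}+\alpha W/\beta$. Let a prime denote $d/dx$, and put $E=R/2$, $\chi=R'l/\beta$ and $\tau=\alpha l+\beta n$. Integration then yields Hayward's first law,
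\begin{equation}
E'=\oint(T+\Theta)(\chi,\tau)=R'\oint\frac\alpha\beta(T_{ll}+\Theta_{ll})+R'\oint(T_{ln}+\Theta_{ln}).\label{first}
\end{equation}
The last two terms are the energy supply and the work. His surface gravity is $\kappa=R\alpha W/2\beta$.

The law involves only normal components of $\Theta$. Here they will be supplemented by the momentum components
\begin{equation}
\Theta_{lA}=-\frac1{4\pi}(\sigma_l)_{AB}\zeta^B.\label{mom}
\end{equation}
These differ from the components proposed for angular-momentum balance in \cite{H06}, which involve derivatives of the shears. A symmetric traceless tensor in two dimensions satisfies $|\sigma\zeta|^2=|\sigma|^2|\zeta|^2/2$, so
\begin{equation}
h^{AB}\Theta_{lA}\Theta_{lB}=2\Theta_{ll}\Theta_{ln}.\label{null}
\end{equation}
Thus {\em the gravitational energy current $\Theta(l,\cdot)$ is exactly null}, as is the corresponding current of a Maxwell field.

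\section{High-frequency limits}

Let $g$ and $g_\epsilon=g+\gamma$ be smooth Lorentzian metrics on a compact region. The first hypothesis is that of Burnett \cite{Bur}, with the second-derivative bound used by Huneau \& Luk \cite{HL}.

\smallskip\noindent
(B) {\em In a fixed atlas, $|\gamma|\le C\epsilon$, $|\partial\gamma|\le C$ and $|\partial^2\gamma|\le C/\epsilon$. The energy tensors $T_\epsilon=G[g_\epsilon]/8\pi$ converge uniformly to a smooth tensor $T$.}
\smallskip

This includes the vacuum case $T_\epsilon=0$. The Isaacson tensor is defined by
\begin{equation}
G[g]=8\pi(T+t),\label{back}
\end{equation}
so that the first law for $g$ is (\ref{first}) with $T+t$ as the matter. Since $\gamma\,\partial^2\gamma$, $(\partial\gamma)^2$ and the Ricci tensors are bounded,
\begin{equation}
g^{cd}(\partial_c\partial_a\gamma_{bd}+\partial_c\partial_b\gamma_{ad}-\partial_c\partial_d\gamma_{ab}-\partial_a\partial_b\gamma_{cd})=O(1).\label{lin}
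\end{equation}

Suppose that $g$ has a trapping horizon $H$ in the interior of the region. Take coordinates $(x,r,y)$, with $y\in S^2$, such that $H$ is $r=0$, $0\le x\le1$. The slices of constant $x$ may have any causal character, but must be transverse to $l$. One can then normalize $g(l,\partial_r)=1$, reversing $r$ if necessary. The normal part of $\partial_r$ is $bl-n$ for some function $b$, and the linearization of $\theta_l$ within a slice is $L-bW$. The second hypothesis is non-degeneracy.

\smallskip\noindent
(N) {\em On each leaf of $H$, the operator $L-bW$ is invertible.}
\smallskip

This holds for strictly stable leaves \cite{AMS}. Stability is not required, however, nor is an energy condition or a sign for $\theta_n$.

The marginal surfaces of $g_\epsilon$ will be sought as graphs $z(y)=(x,\phi(y),y)$, with $e_A=\partial_Az$ and the same normalization of $l$. Their metrics and normals are smooth functions of $g_\epsilon$ and $\partial\phi$. With $\Gamma_{abc}$ the Christoffel symbols of the first kind for $g$,
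\begin{align}
B^m_{AB}&=-g_\epsilon(m,\partial_r)\,\partial_A\partial_B\phi-\Gamma_{abc}m^ae_A^be_B^c+c^m_{AB},&
c^m_{AB}&=\tfrac12m^ae_A^be_B^c(\partial_a\gamma_{bc}-\partial_b\gamma_{ac}-\partial_c\gamma_{ab}),\label{B}\\
s_A&=-g_\epsilon(n,\partial_Al)-\Gamma_{abc}n^ae_A^bl^c+c^s_A,&
c^s_A&=\tfrac12n^ae_A^bl^c(\partial_a\gamma_{bc}-\partial_b\gamma_{ac}-\partial_c\gamma_{ab}).\label{s}
\end{align}
Fields on graphs are regarded as functions of $y$. Standard $L^p$ elliptic estimates \cite{GT} will be used; they are uniform in $\epsilon$ because the leading coefficients are uniformly close to those of $g$.

\section{Persistence of marginal surfaces}

The wave term $\tr c^l$ in the expansion is bounded but not small. The first step is to show that the Einstein equation forces it to average to zero:
\begin{equation}
\tr c^l\wto0\quad\hbox{whenever $x_\epsilon\to x$ and $\phi_\epsilon\to\phi$ in $C^1$.}\label{weak}
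\end{equation}
Fix $0<\eta<1$. By a partition of unity, it suffices to consider a test function $f$ supported in a small patch. Choose the patch so that, for small $\epsilon$, the components of $g$ and of an adapted frame $(l,n,e_1,e_2)$, with $e_A$ orthonormal, stay within $\eta$ of their values at one point of the limiting graph. Freeze them at those values. A frozen $e_A$ differs by $O(\eta)$ from a constant combination of the $\partial_Bz$. Integration by parts therefore gives, for any function $U$,
\begin{equation}
\Big|\int f\,\partial_AU\,d^2y\Big|\le C_f\sup|U|+C\eta\|f\|_1\sup|\partial U|\label{ibp}
\end{equation}
on the graph or any translate of it, where $\partial_A$ now means the derivative along the frozen $e_A$.

Put $q=\gamma_{11}+\gamma_{22}$ and $J(\rho)=\int f\,q(z+\rho l)\,d^2y$ for $|\rho|\le\epsilon/\sqrt\eta$. The $ll$ component of (\ref{lin}) reads
\begin{equation}
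\partial_l^2q=\partial_A(2\partial_l\gamma_{lA}-\partial_A\gamma_{ll})+O(1)+O(\eta/\epsilon).
\end{equation}
Hence $|d^2J/d\rho^2|\le C_f+C\eta\|f\|_1/\epsilon$ by (\ref{ibp}), while $|J|\le C\epsilon\|f\|_1$. Taylor's formula with step $\epsilon/\sqrt\eta$ bounds $dJ/d\rho$ at $\rho=0$ by $C\sqrt\eta\|f\|_1+o(1)$. Since $\tr c^l=\frac12\partial_lq-\partial_A\gamma_{lA}+O(\eta)$, another use of (\ref{ibp}) gives the same bound for $\int f\tr c^l$. Summing over patches and letting $\eta\to0$ proves (\ref{weak}).

Now write the trace of (\ref{B}) as
\begin{equation}
\theta_l=\Lambda_{\phi,\epsilon}\phi+Q(\phi)+\tr c^l+O(\epsilon).\label{theta}
\end{equation}
Here $\Lambda_{\phi,\epsilon}$ is the operator $L-bW$ of $H$ with its leading coefficient replaced by the inverse metric of the graph. The last three terms contain no second derivatives of $\phi$, and $|Q|\le C\|\phi\|_{C^1}^2$. By (N), if $\|\phi\|_{C^1}\le\delta$ with $\delta$ and $\epsilon$ small, then $\Lambda_{\phi,\epsilon}:W^{2,4}\to L^4$ has a uniformly bounded inverse. So $\theta_l=0$ is equivalent to $\phi=\mathcal T\phi$, where
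\begin{equation}
\mathcal T\phi=-\Lambda_{\phi,\epsilon}^{-1}\big(Q(\phi)+\tr c^l+O(\epsilon)\big),\qquad\|\mathcal T\phi\|_{W^{2,4}}\le M
\end{equation}
for a constant $M$.

Let $\mathcal C$ be the set where $\|\phi\|_{C^1}\le\delta$ and $\|\phi\|_{W^{2,4}}\le M$. It is convex, and compact in $C^1$. The function $\Lambda_{\phi,\epsilon}^{-1}\tr c^l$ tends to zero in $C^1$, uniformly in $x$ and $\phi\in\mathcal C$. For otherwise there is a sequence along which $x$ converges, $\phi$ converges in $C^1$, and this function converges to a non-zero limit, weakly in $W^{2,4}$ and strongly in $C^1$. By (\ref{weak}), that limit would lie in the kernel of the invertible operator $\Lambda_{\phi,0}$. After decreasing $\delta$, it follows that
\begin{equation}
\|\mathcal T\phi\|_{C^1}\le\tfrac12\|\phi\|_{C^1}+o(1)\quad\hbox{on }\mathcal C.\label{contr}
\end{equation}
Thus $\mathcal T$ maps $\mathcal C$ continuously into itself for small $\epsilon$, and has a fixed point by Schauder's theorem. The fixed point is smooth by elliptic regularity. Moreover any marginal graph with $\|\phi\|_{C^1}\le\delta$ lies in $\mathcal C$, so that (\ref{contr}) applies to it. This proves the following.

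\smallskip\noindent
{\bf Persistence theorem.} {\em Assume (B) and (N). For small $\epsilon$, every slice contains a smooth graph which is marginal for $g_\epsilon$, with $\|\phi\|_{C^1}\le\delta$. All such graphs are bounded in $W^{2,4}$ and tend to zero in $C^1$, uniformly in $x$.}
\smallskip

In particular their masses converge uniformly to $E(x)$. Where $\beta\ne0$, the limiting change in mass is therefore $\int dx\oint(T+t+\Theta)(\chi,\tau)$. This says nothing yet about the separate terms of the law, or even whether the surfaces fit together smoothly.

\section{Incoherent radiation and its spectrum}

The Isaacson tensor is a space-time average, whereas the first law averages over a single leaf. For any wave field, the two can differ if an interference pattern is locked to the leaves. The third hypothesis excludes this.

\smallskip\noindent
(I) {\em There is a continuous function $\Pi(z;a)$ such that, for all $a,\tilde a\in\mathbb R^4$,
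\begin{equation}
\epsilon^{-2}\gamma(z+\epsilon a)\otimes\gamma(z+\epsilon\tilde a)\wto\Pi(z;\tilde a-a),\label{corr}
\end{equation}
both in space-time and on any sequence of graphs with $x_\epsilon\to x$ and $\phi_\epsilon\to0$ in $C^1$. At almost every point of each leaf, the spectrum of $\Pi$ gives no weight to non-zero wave vectors normal to the leaf.}
\smallskip

By (B), the products are uniformly Lipschitz in $a,\tilde a$, so the condition does not depend on the chart. The spectrum exists by Bochner's theorem: $\Pi(z;\cdot)$ is positive definite, so it is the Fourier transform of a positive matrix-valued measure. Diagonalizing this measure, one can write
\begin{equation}
\Pi(z;a)=\langle\bar{\hg}\otimes\hg\,e^{ik\cdot a}\rangle,
\end{equation}
where the brackets denote an integral over wave vectors $k$ and amplitudes $\hg$. Write $p_A=k(e_A)$, $k_l=k(l)$ and $k_n=k(n)$. The last part of (I) says that, up to sets of measure zero, $p=0$ only if $k=0$.

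The following calculus is a version of the microlocal defect measures of Tartar and G\'erard \cite{TG}. A {\em filter} is a finite sum of expressions
\begin{equation}
F(z)=\epsilon^{-1}\int\Phi^{bc}(z,a)\gamma_{bc}(z+\epsilon a)\,d^4a,\qquad\hbox{with symbol}\quad\hat F=\hg_{bc}\int\Phi^{bc}e^{ik\cdot a}d^4a,
\end{equation}
where $\Phi$ is real, smooth and compactly supported in a chart. Symbols are linear in $\hg$ and are conjugated under $(k,\hg)\mapsto(-k,\bar{\hg})$. They are given the norm $(\oint\langle|\hat F|^2\rangle)^{1/2}$, in which the symbols of filters are dense. A sequence of fields on graphs {\em has symbol} $\hat F$ if, for each $\eta>0$, it is eventually within $\eta$ in $L^2$ of a filter whose symbol is within $\eta$ of $\hat F$. For two such sequences, (\ref{corr}) gives
\begin{equation}
F_1F_2\wto{\rm Re}\,\langle\bar{\hat F}_1\hat F_2\rangle.\label{prod}
\end{equation}
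The same definitions apply in space-time. Mollifying $\partial\gamma$ on the scale $\eta\epsilon$ produces a filter and changes it by $O(\eta)$. Hence $\langle|k|^2|\hg|^2\rangle$ is bounded, and $\partial_a\gamma$ has symbol $ik_a\hg$.

Multiplying (\ref{lin}) by $\epsilon$ and mollifying shows that almost every $(k,\hg)$ solves the linearized vacuum equation,
\begin{equation}
k^2\hg_{ab}=k_a\pi_b+k_b\pi_a,\qquad\pi_b=k^c\hg_{bc}-\tfrac12k_b\hg^c_c.
\end{equation}
For $k\ne0$, its solutions are
\begin{equation}
\hg_{ab}=k_aX_b+k_bX_a+Z_{ab},\label{split}
\end{equation}
where $Z$ is traceless and orthogonal to $k$, and $Z=0$ unless $k$ is null. The first two terms are pure gauge, and $|Z|^2=Z_{ab}\bar Z^{ab}$ does not depend on the splitting.

Let $C^c_{ab}$ be the difference of the connections of $g_\epsilon$ and $g$. It is bounded and converges weakly to zero. In the difference of the Ricci tensors, only the terms quadratic in $C$ survive the limit, so
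\begin{equation}
C^c_{ad}C^d_{cb}-C^c_{cd}C^d_{ab}\wto8\pi(t_{ab}-\tfrac12g_{ab}t^c_c).
\end{equation}
The symbol of $C$ is $ik_ak_bX^c+\frac i2(k_aZ^c_b+k_bZ^c_a-k^cZ_{ab})$. Its second part is traceless and orthogonal to $k$, so the mixed terms vanish, while the terms quadratic in $X$ cancel. This leaves Isaacson's formula \cite{Isa,Bur},
\begin{equation}
t_{ab}=\frac1{32\pi}\langle k_ak_b|Z|^2\rangle.\label{isa}
\end{equation}
It holds at every point, since the averages involved are uniform limits of their continuous mollified versions.

One elliptic fact is needed, with $\Delta$ and $\dv$ those of the limiting leaf.

\smallskip\noindent
{\bf Projection lemma.} {\em Let 1-forms $F$ have a symbol which vanishes almost everywhere on $p=0$. Then $F\wto0$. If also $u\wto0$ in $W^{1,2}$ and $\Delta u-\dv F$ is precompact in $W^{-1,2}$, then $Du$ has symbol $p\,(p\cdot\hat F)/|p|^2$.}
\smallskip

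To prove it, use density to choose scalar filters $F_1,F_2$ with $ip\hat F_1+i{*}p\hat F_2$ within $\eta$ of $\hat F$. Up to a uniformly vanishing error, $D(\epsilon F_j)$ is a filter with symbol $ip\hat F_j$. Thus
\begin{equation}
F=D(\epsilon F_1)+{*}D(\epsilon F_2)+F_3,\qquad\limsup\|F_3\|_2\le\eta.
\end{equation}
Since $\epsilon F_j\to0$, this shows $F\wto0$. Then $\Delta u-\dv F$, being precompact and weakly null, tends to zero in $W^{-1,2}$. So $\Delta(u-\epsilon F_1)=\dv F_3+o(1)$, and testing with $u-\epsilon F_1$ gives $\limsup\|Du-D(\epsilon F_1)\|_2\le\eta$. Finally $ip\hat F_1$ is within $\eta$ of the stated symbol, which completes the proof. By (I), the lemma applies whenever the symbol of $F$ vanishes at $k=0$.

\section{Shear and normal fundamental form: oblique waves}

Assume (B), (N) and (I), and take any sequence of the marginal graphs of \S IV with $x_\epsilon\to x$. A subscript $0$ denotes the limiting leaf. By (\ref{B}) and (\ref{s}), $B^m$ and $s$ are bounded in $L^4$, and they converge weakly to $B^m_0$ and $s_0$. In orthonormal components, the wave terms have symbols
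\begin{equation}
\hat c^m_{AB}=\tfrac i2(k_m\hg_{AB}-p_A\hg_{mB}-p_B\hg_{mA}),\qquad
\hat c^s_A=-\tfrac i2(p_A\hg_{ln}+k_l\hg_{nA}-k_n\hg_{lA}).\label{symb}
\end{equation}

First consider the corrugation. The equation $\theta_l=0$ gives $\Delta\phi=\tr c^l+o(1)$ in $L^2$. For a smooth tangent vector field $Y$, the function $\Delta(Y\cdot D\phi)-\dv(Y\tr c^l)$ is then precompact in $W^{-1,2}$. The projection lemma shows that $DD\phi$ has symbol $p\otimes p\,\tr\hat c^l/|p|^2$. Consequently $B^m-B^m_0$ has a symbol which equals $\hat c^m$ up to a multiple of $p\otimes p$.

The gauge part of (\ref{split}) contributes $-iX_m\,p\otimes p$ to $\hat c^m$, which is again such a multiple. For the radiative part, $2k_lk_n=|p|^2\ne0$, so the splitting can be chosen with $Z(m,\cdot)=0$. The tangential part $Z^m$ of $Z$ is then traceless, with $|Z^m|=|Z|$. Hence
\begin{equation}
\hat B^m=\tfrac i2k_mZ^m+\lambda_m\,p\otimes p\label{Bhat}
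\end{equation}
for some scalar symbols $\lambda_m$. Since $\theta_l=0$, one has $\lambda_l=0$, and $\sigma_l-(\sigma_l)_0$ has symbol
\begin{equation}
\hat\sigma=\tfrac i2k_lZ^l.\label{sig}
\end{equation}

The form $\zeta$ depends on the horizon, which has yet to be constructed. It is therefore convenient to begin in the boost gauge where the mass aspect $K+\dv s$ is constant, a device borrowed from the analysis of null hypersurfaces \cite{CK}. Define
\begin{equation}
\tilde\zeta=s+Dw,\qquad K+\dv\tilde\zeta=R^{-2},\qquad\oint w=0,\label{gauge}
\end{equation}
using the metric of the graph. The Gauss equation expresses $K$ as the tangential sectional curvature plus terms quadratic in $B^m$. Each second derivative of $\gamma$ in that sectional curvature is taken along the graph. Moving the coefficients, which are bounded in $W^{1,4}$, inside one derivative gives
\begin{equation}
K=-\dv F+(\hbox{terms bounded in }L^2),\qquad\hat F_A=-\tfrac i2(\hg_{AB}p_B-p_A\hg_{BB}),\label{gauss}
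\end{equation}
with $F$ bounded. Hence $w$ is bounded in $W^{1,4}$.

Locally, $K$ times the area form is the exterior derivative of a frame connection, which is linear in $\partial h$ with coefficients depending on $h$. It therefore converges in distributions, because $h$ converges uniformly and weakly in $W^{1,4}$. So every weak limit of $w$ solves (\ref{gauge}) on the limiting leaf. It follows that $w\to w_0$ uniformly and $\tilde\zeta\wto\tilde\zeta_0$ in $L^4$.

In (\ref{s}), the first term differs from its background value by the gradient of $-g(n_0,l-l_0)$, up to a term vanishing in $L^4$. Thus
\begin{equation}
\tilde\zeta-\tilde\zeta_0=c^s+Du+o(1),\qquad u\wto0\ \hbox{in }W^{1,2}.
\end{equation}
By (\ref{gauge}) and (\ref{gauss}), $\Delta u-\dv(F-c^s)$ is precompact in $W^{-1,2}$. Here the divergence of the graph has been replaced by that of the limiting leaf, which costs only divergences of fields vanishing in $L^2$. By the projection lemma, $\tilde\zeta-\tilde\zeta_0$ has symbol
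\begin{equation}
\hat\zeta=\hat c^s+p\,\frac{p\cdot(\hat F-\hat c^s)}{|p|^2}.
\end{equation}
For the gauge part of (\ref{split}), $\hat c^s$ is parallel to $p$ and $p\cdot\hat F=0$, so the contribution vanishes. For the radiative part take $Z(l,\cdot)=0$. Orthogonality to $k$ gives $k_lZ_{nA}=Z^l_{AB}p_B$, whence $\hat c^s=\hat F=-\frac i2Z^lp$. Therefore
\begin{equation}
\hat\zeta=-\tfrac i2Z^lp.\label{zet}
\end{equation}

The real and imaginary parts of $Z^l$ are symmetric and traceless, so ${\rm Re}(\bar Z^lZ^l)=\frac12|Z|^2h$. Using $|p|^2=2k_lk_n$, one finds
\begin{equation}
|\hat\sigma|^2=\tfrac14k_l^2|Z|^2,\qquad|\hat\zeta|^2=\tfrac14k_lk_n|Z|^2,\qquad{\rm Re}(\bar{\hat\sigma}\hat\zeta)=-\tfrac18k_l\,p\,|Z|^2.
\end{equation}
Comparison with (\ref{prod}) and (\ref{isa}) now yields
\begin{equation}
|\sigma_l|^2\wto|\sigma_l|_0^2+8\pi t_{ll},\qquad|\tilde\zeta|^2\wto|\tilde\zeta|_0^2+8\pi t_{ln},\qquad(\sigma_l\tilde\zeta)_A\wto(\sigma_l\tilde\zeta)_{0A}-4\pi t_{lA}.\label{limits}
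\end{equation}
The products are bounded in $L^2$, so these are weak limits in $L^2$.

\section{First law: convergence of energy supply and work}

It remains to assemble the surfaces into a horizon. In the gauge (\ref{gauge}), the operator $L-bW$ of a marginal graph becomes
\begin{equation}
\tilde L=e^w(L-bW)e^{-w}=-\Delta+2\tilde\zeta\cdot D+R^{-2}-|\tilde\zeta|^2-G_{ln}-bW.
\end{equation}
The unbounded terms $K$ and $\dv s$ have disappeared. The first-order coefficients are bounded in $L^4$ and the potential in $L^2$, so interpolation in the elliptic estimate gives
\begin{equation}
\|u\|_{W^{2,2}}\le C(\|\tilde Lu\|_2+\|u\|_\infty).\label{est}
\end{equation}
By (\ref{back}) and (\ref{limits}),
\begin{equation}
W\wto W_0,\qquad|\tilde\zeta|^2+G[g_\epsilon]_{ln}\wto|\tilde\zeta|_0^2+G[g]_{ln}.
\end{equation}
That is, the oscillations supply exactly the terms by which $G[g]$ exceeds the limit of $G[g_\epsilon]$. A sequence bounded in $W^{2,2}$ has a subsequence converging uniformly and in $W^{1,4}$, and along it $\tilde Lu\wto\tilde L_0u_0$.

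Since $\tilde L_0$ is invertible, it follows that $\|u\|_\infty\le C\|\tilde Lu\|_2$ for small $\epsilon$. Otherwise (\ref{est}) would give a sequence with $\|u\|_\infty=1$ converging to an element of the kernel of $\tilde L_0$. Having index zero, $\tilde L$ is invertible, uniformly over all marginal graphs in $\mathcal C$. For the same reasons, if $\tilde Lu$ converges weakly in $L^2$, then $u$ converges uniformly and in $W^{1,4}$ to the solution of the limiting equation.

For fixed small $\epsilon$, the pairs $(x,\phi)$ describing these graphs form a compact set, and all have $\|\phi\|_{C^1}<\delta$. By the implicit function theorem, this set is a finite covering of $[0,1]$. It therefore has a smooth section, which is a trapping horizon $H_\epsilon$.

Write the normal part of $\partial_x$ as $\alpha_1l-\beta_1n$. The coefficients $\alpha_1$, $\beta_1$ and $b$ converge uniformly. The generator of $H_\epsilon$ has $\alpha=\alpha_1+b\phi'$ and $\beta=\beta_1+\phi'$, so (\ref{tube}) becomes
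\begin{equation}
\tilde L(e^w\beta)=e^w(\alpha_1-b\beta_1)W.
\end{equation}
The right side converges weakly in $L^2$. Hence $e^w\beta$ converges uniformly and in $W^{1,4}$ to its value on $H$. It follows that $\alpha$ and $\beta$ converge uniformly and that $\phi'\to0$. Also $R'=-\oint\beta\theta_n/8\pi R$ converges, because $\theta_n$ converges weakly.

If $\beta_0$ has no zeros on the leaf, then $\zeta=\tilde\zeta-D\ln|e^w\beta|$, where the last term converges strongly in $L^4$. So (\ref{limits}) holds with $\zeta$ in place of $\tilde\zeta$. Since the sequence $x_\epsilon$ was arbitrary, the main result has been established.

\smallskip\noindent
{\bf Correspondence theorem.} {\em Assume (B), (N) and (I). For small $\epsilon$, the metric $g_\epsilon$ has a smooth trapping horizon $H_\epsilon$ with leaves in the given slices, and $H_\epsilon\to H$ in $C^1$. The limits (\ref{limits}) hold on every leaf, whatever the causal character of $H$. On each leaf where $\beta_0$ has no zeros, $\chi$ and $\tau$ converge uniformly and, weakly in $L^2$,
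\begin{equation}
\Theta^\epsilon_{ll}\wto\Theta_{ll}+t_{ll},\qquad\Theta^\epsilon_{ln}\wto\Theta_{ln}+t_{ln},\qquad\Theta^\epsilon_{lA}\wto\Theta_{lA}+t_{lA}.
\end{equation}
On such a leaf, $E'$, the energy supply and the work converge separately to those of $H$, and the surface gravity converges weakly to that of $H$.}
\smallskip

This is (\ref{main}). To interpret it, take a spatial horizon and boost to its rest frame, $\alpha=\beta$. A wave travelling at an angle $\vartheta$ to the inward normal has $k_n/k_l=\tan^2(\vartheta/2)$. So {\em the $\zeta$ term carries the fraction $\sin^2(\vartheta/2)$ of the flux $t(\chi,\tau)$ of such a wave}, whatever its polarization. For isotropic radiation, $t_{ll}:t_{ln}=2:1$ and the fraction is one third. The term called longitudinal is therefore needed to account for ordinary transverse waves.

\section{Examples and counter-examples}

Condition (I) is satisfied in geometric optics. Suppose that (B) holds and
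\begin{equation}
\gamma=\epsilon\sum_j{\rm Re}\,(\hg_je^{iu_j/\epsilon})+o(\epsilon)
\end{equation}
uniformly, with finitely many smooth amplitudes and phases. Suppose that each of the functions $u_j$ and $u_i\pm u_j$, $i\ne j$, has nowhere vanishing gradient in space-time, and that its critical set on each leaf has measure zero. The product (\ref{corr}) then consists of
\begin{equation}
\Pi=\tfrac12\sum_j{\rm Re}\,\big(\bar{\hg}_j\otimes\hg_j\,e^{idu_j\cdot(\tilde a-a)}\big)
\end{equation}
and of terms oscillating with phases $U=2u_j$ or $u_i\pm u_j$, up to $o(1)$. On the graphs, $U$ converges in $C^1$ to its restriction $U_0$ to the leaf. On the support of a test function avoiding the critical set, choose $Y$ with $Y\cdot DU_0=1$. Then $e^{iU/\epsilon}=-i\epsilon Y\cdot De^{iU/\epsilon}+o(1)$, and integration by parts shows that the oscillating terms tend weakly to zero. Such test functions are dense in $L^1$, and the same argument applies in space-time. The spectrum consists of the $\pm du_j$, which are almost nowhere normal to the leaf. This verifies (I).

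For a black-hole example, take the Vaidya metric
\begin{equation}
g=-(1-2m(v)/\varrho)\,dv^2+2\,dv\,d\varrho+\varrho^2d\Omega^2,\qquad\dot m=dm/dv>0.
\end{equation}
Choose symmetric traceless tensors $a_1,a_2$ on the unit sphere with no common zero, scaled so that $|a_1|^2+4|a_2|^2=16\dot m$. Following Choquet-Bruhat \cite{CB}, put
\begin{equation}
\gamma=\epsilon V+\epsilon^2N,\qquad V=\varrho\,(a_1\cos\omega+a_2\cos2\omega),\qquad\omega=v/\epsilon,
\end{equation}
with $N$ periodic in $\omega$. The tensor $V$ is traceless, orthogonal to $k=dv$, and satisfies $2\nabla_kV+(\Box v)V=0$. Denoting $\omega$-derivatives by subscripts, the Ricci tensor of $g_\epsilon$ is
\begin{equation}
\Big(\frac{2\dot m}{\varrho^2}+\frac{|V_\omega|^2}4+\frac{V:V_{\omega\omega}}2\Big)k_ak_b+k_{(a}(\dv V_\omega)_{b)}+k_{(a}\pi_{b)}[N_{\omega\omega}]+O(\epsilon),
\end{equation}
where the divergence is taken at fixed $\omega$ and $\pi_b[N]=k^cN_{bc}-\frac12k_bN^c_c$. The first two terms have zero mean in $\omega$, and $\pi$ maps onto all covectors, so $N$ can be chosen to cancel them. Then (B) holds with $T_\epsilon=O(\epsilon)$, and $t=\dot m\,dv^2/4\pi\varrho^2$ is the whole Vaidya source.

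Take slices $v=x+\mu U(y)$, where $U$ is a Morse function on the sphere. For $\mu=0$ there is the spatial horizon $\varrho=2m$, with $L-bW=-\Delta+\varrho^{-2}$. By the implicit function theorem, there is a spatial horizon satisfying (N) for all small $\mu$. If $\mu\ne0$, the phases $v$ and $2v$ satisfy the conditions above, and the correspondence theorem applies. Although the waves are purely transverse, they contribute $t_{ln}=\mu^2\dot m|DU|^2/8\pi\varrho^2$ to the longitudinal term.

If $\mu=0$, the leaves lie in the wavefronts and (I) fails. So does the conclusion. All derivatives of $\gamma$ within a slice are now $O(\epsilon)$, and $\tr c^l=O(\epsilon)$ together with its angular derivatives. Hence $\phi\to0$ smoothly on each slice. Then $s\to0$, $b\to0$, $L\to-\Delta+\varrho^{-2}$ and
\begin{equation}
W=|\sigma_l|^2+o(1)=\frac{\sin^2\omega}{4\varrho^2}\,|a_1+4a_2\cos\omega|^2+o(1),\qquad\omega=x/\epsilon.
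\end{equation}
Thus $\Theta^\epsilon_{ll}$ has no limit on a fixed leaf with $x\ne0$. Next let $\epsilon\to0$ with $\omega$ fixed modulo $2\pi$ and $\sin\omega\ne0$. The limit of $W$ is not identically zero, but has zeros, since any symmetric traceless tensor on a sphere does. By (\ref{tube}), in which $\alpha\to1$, the limit of $\beta$ is then positive and non-constant. So $\oint\Theta^\epsilon_{ln}$ has a positive limit, whereas $\Theta_{ln}+t_{ln}=0$ on $H$. As this happens for almost every phase, averaging over $x$ does not remove the discrepancy.

Finally, consider the outgoing component $\Theta_{nn}$, which does not enter (\ref{first}) but was proposed in \cite{H04} for extracting waveforms. In (\ref{Bhat}), the symbol of $\theta_n$ is $\lambda_n|p|^2$. If $\theta_n$ converges strongly in $L^2$, then $\lambda_n=0$ and $\Theta^\epsilon_{nn}\wto\Theta_{nn}+t_{nn}$. In general this fails, even under (I). Let $g_\epsilon$ be the pull-back of $g$ by $z\mapsto z+\epsilon^2X\sin(u/\epsilon)$, with $u$ a phase as above. Then (B) and (I) hold with $t=0$, but (\ref{B}) and (\ref{symb}) give
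\begin{equation}
\hat B^n=-i\,g(X,n+bl)\,p\otimes p.
\end{equation}
The vector $n+bl$ is normal to the slices. So if $X$ is transverse to them, the limit of $\Theta^\epsilon_{nn}$ exceeds $\Theta_{nn}$ by a positive amount, proportional to the square of $X$. No radiation has been added: the slicing has merely been corrugated.

\section{Conclusion}

Five results have been obtained. (i) Non-degenerate marginal surfaces persist through any high-frequency limit satisfying (B), so the limiting growth of the mass includes the Isaacson flux. (ii) For incoherent radiation, the horizons converge and the first law converges term by term, with the waves contributing exactly $t_{ll}$ to the energy supply and $t_{ln}$ to the work. (iii) The $\zeta$ term measures transverse waves at oblique incidence, through (\ref{zet}). (iv) With the components (\ref{mom}), $\Theta(l,\cdot)$ is a null current, whose limit gives the momentum of the waves as well as their energy. (v) Incoherence cannot be omitted in (ii), and $\Theta_{nn}$ on a horizon can be made arbitrarily large by a change of slicing.

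Two limitations should be stated. The theorems apply to exact vacuum families, but the explicit black-hole family of \S VIII is vacuum only up to $O(\epsilon)$; exact vacuum families in other settings are constructed in \cite{LR,Tou}. Also, the background term $\Theta$ in (\ref{main}) has not been interpreted. It describes the geometry on the scale of the hole, where radiation has no invariant local energy. For the short waves, however, the flux in the first law is the same energy tensor by which those waves curve space-time.

\end{document}
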